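\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EHF}{E_{\rm HF}}
\begin{document}

\title{Strictly localized nonorthogonal orbitals in the Hartree-Fock theory of
polymers: convergence without a gap assumption and application to
{\em trans}-polyacetylene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct determination of Hartree-Fock Wannier functions of a polymer is
extended to chains whose gap is small or not known to exist. The Wannier
functions are generated from nonorthogonal orbitals confined to $N$ cells on
either side of a reference cell. For any polymer in a finite Gaussian basis,
with untruncated Coulomb exchange, we prove that the self-consistent direct
gap is positive and that the energy error is at most $Ce^{-cN/W}$. Here $W$ is
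the Brillouin-zone average of the inverse gap, whereas estimates based on
orbital decay involve its maximum. A second bound, $Ce^{-cN^\theta}$, holds
uniformly as the interaction is weakened and the gap closes. For the
Pariser-Parr-Pople model of undimerized polyacetylene the optimal uniform
exponent is $\theta=1/2$, while orthonormal orbitals of the same size cannot
improve on $N^{-2}$. All results are analytical.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Hartree-Fock (HF) calculations on infinite polymers are normally carried out
with Bloch orbitals. Shukla, Dolg and Stoll~\cite{sds} showed that one can
instead solve directly for the Wannier functions of a reference cell. They
expand these functions over $N$ neighboring cells on each side and enforce
orthogonality by a level shift. They reached microhartree convergence at $N=2$
for the LiH chain and at $N=6$ for {\em trans}-polyacetylene. Their evidence is
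numerical, their scheme presupposes a band gap, and their energies at small $N$
need not be upper bounds.

The usual justification of such schemes is the exponential decay of Wannier
functions~\cite{kohn} and density matrices~\cite{benzi}. For a fixed
Hamiltonian with gap $\Delta$ it guarantees a decay length of order $1/\Delta$.
Nonorthogonal orbitals have long been used because they are more
compact~\cite{anderson,keyes}, although in the constructions of He and
Vanderbilt~\cite{he} only the power-law prefactor improves. Rational
approximation can overcome a small gap~\cite{newman}. It does so for spectral
projectors of banded matrices~\cite{kressner} and in Gaussian matrix product
states~\cite{franco}, which are closely related to compactly supported
nonorthogonal orbitals~\cite{read}. Such compression is used successfully in HF
computations~\cite{white}. The existing estimates, however, concern a given
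short-ranged Hamiltonian. They do not cover the Fock operator, whose exchange
part has the range of the unknown density matrix. For self-consistent crystals,
exponential convergence of supercell energies is known if exchange is dropped
and a gap is assumed~\cite{gl}. With exchange, minimizers are known to exist and
to be projectors, and their bands are H\"older continuous~\cite{cll}.

The aim of the present work is to prove convergence for the full HF functional
of a polymer, with no assumption on the gap and with a much smaller $N$ than
orbital decay suggests. Let $E_N$ be the lowest energy per cell attainable with
nonorthogonal orbitals of radius $N$. Let $g(k)$ be the self-consistent direct
gap, and let $\alpha\in(0,1]$ scale the electron repulsion. We show that
\begin{equation}
0\le E_N-\EHF\le C\min\big\{e^{-cN/W},\,e^{-cN^\theta}\big\},\qquad
W=\int_{-\pi}^{\pi}\frac{dk}{2\pi\,g(k)}\le\frac C\alpha ,
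\end{equation}
where $C$, $c$ and $\theta>0$ do not depend on $\alpha$. A radius
polylogarithmic in $1/\epsilon$ therefore gives accuracy $\epsilon$, however
small the gap becomes. To our knowledge, neither bound was previously available
for a self-consistent theory with long-range exchange.

Section~\ref{theory} sets up the variational problem and develops the
estimates. Section~\ref{results} applies them to arbitrary polymers and then to
a model of polyacetylene, for which we also prove lower bounds.
Section~\ref{conclusion} discusses the scope of the results.

\section{THEORY}
\label{theory}

\subsection{Hartree-Fock Equations}

Consider a neutral chain along $x$ with unit lattice constant. Each cell
carries $2n$ electrons and $m>n$ real Gaussian basis functions, whose Bloch
overlap matrix $S(k)$ is positive definite. We work with the L\"owdin
orthonormalized Bloch functions $\psi_{ak}$ and write
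$\int_k=(2\pi)^{-1}\int_{-\pi}^{\pi}dk$ and $(A,B)=\int_k\tr A(k)B(k)$. The
symbol $|A|$ denotes the Hilbert-Schmidt norm. Distances in $k$ are taken modulo
$2\pi$, and a prime under a double integral indicates the argument $k'$.

A density matrix is called admissible if $0\le\Gamma(k)\le1$,
$\tr\Gamma(k)=n$ and $\Gamma(-k)=\overline{\Gamma(k)}$. Every closed-shell
determinant generated by translating $n$ real orbitals is of this kind. The
restricted HF energy per cell is
\begin{equation}
E(\Gamma)=E_0+2(h,\Gamma)+\alpha(\Gamma,V\Gamma),\qquad
(V\Gamma)(k)=\int_{k'}V(k,k')\Gamma(k').
\label{energy}
\end{equation}
Here $h$ is the one-electron matrix, and $V=2J-K$ contains the Coulomb and
exchange terms. The physical polymer has $\alpha=1$. We denote by $\EHF$ the
minimum of $E$ over admissible $\Gamma$, and by $P$ any minimizer. Its Fock
matrix is $F=h+\Sigma$ with $\Sigma=\alpha VP$. The difference between the
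$(n+1)$th and $n$th eigenvalues of $F(k)$ is $g(k)$, and $\Delta=\min_k g(k)$.

Orbitals of radius $N\ge1$ are specified, as in Ref.~\cite{sds}, by real
$m\times n$ coefficient matrices $C_R$ with $|R|\le N$. Put
$v(k)=\sum_RC_Re^{-ikR}$. We require only that the orbitals and their translates
be linearly independent, so that $v(k)$ has rank $n$ at all but finitely many
$k$. The density matrix and the variational energy are
\begin{equation}
P_v=S^{1/2}v\,(v^\dagger Sv)^{-1}v^\dagger S^{1/2},\qquad
E_N=\inf_vE(P_v)\ge\EHF .
\label{ansatz}
\end{equation}
The same coefficients determine exactly orthonormal Wannier functions through
$v(v^\dagger Sv)^{-1/2}$. We write $E_N^\perp$ for the infimum under the
additional constraint $v^\dagger Sv=1$.

\subsection{Treatment of the Coulomb Series}

Define the $2\pi$-periodic function $\Lambda(q)=1-\ln\sin(q/2)$ for
$0<{\rm Re}\,q<2\pi$. For real $q$,
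\begin{equation}
\Lambda(q)=1+\ln2+\sum_{j\ge1}\frac{\cos jq}{j}\ge1 ,
\end{equation}
so $\Lambda(k-k')$ is a positive definite kernel. On $(0,\pi]$ the function
$\Lambda$ decreases and $q\Lambda(q)$ increases. Apart from the symmetry and
reality of $h$ and $V$, we use only the following property.

\medskip\noindent
(H) {\em For some $s\in(0,1]$, the periodic matrices $h$ and $S^{\pm1/2}$ are
holomorphic and bounded for $|{\rm Im}\,z|<s$. Moreover,
\begin{equation}
V(z,z')=-2\Lambda(z-z')\,{\rm id}+V_1(z,z'),
\label{kernel}
\end{equation}
where $V_1$ is holomorphic and bounded for $|{\rm Im}\,z|,|{\rm Im}\,z'|<s$ and
$|{\rm Im}(z-z')|<\dist({\rm Re}(z-z'),2\pi\mathbb Z)$.}
\medskip

Every Gaussian basis as above satisfies (H). In a small strip the $\psi_{az}$
are holomorphic in $z$, bounded on the cell and of Gaussian decay away from the
axis. Their conjugates are continued as $\overline{\psi_{a\bar z}}$. The
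exchange kernel is the double integral over one cell
\[
[K(k,k')A]_{ab}=\sum_{cd}A_{cd}\iint
\overline{\psi_{ak}}({\bf r})\psi_{ck'}({\bf r})\,G_{k-k'}({\bf r}-{\bf r}')\,
\overline{\psi_{dk'}}({\bf r}')\psi_{bk}({\bf r}') .
\]
With $\rho$ the transverse distance, Poisson summation gives
\begin{equation}
G_q({\bf r})=\sum_R\frac{e^{iqR}}{|{\bf r}-R{\bf e}_x|}
=2\sum_{j}e^{i(q+2\pi j)x}K_0(|q+2\pi j|\rho).
\label{poisson}
\end{equation}
We continue this to $|{\rm Im}\,q|<|{\rm Re}\,q|\le\pi$ by replacing
$|q+2\pi j|$ with whichever of $\pm(q+2\pi j)$ has positive real part. Since
$|K_0(\zeta)|\le K_0({\rm Re}\,\zeta)$, the terms with $j\ne0$ sum to
$O(1/\rho)$. The term $j=0$ equals $2\Lambda(q)+O(1+|\ln\rho|)$. Both errors are
integrable in the transverse plane. The cell overlap of $\psi_{az}$ and
$\psi_{cz'}$ is $\delta_{ac}+O(|z-z'|)$, and hence $K=2\Lambda\,{\rm id}+O(1)$.

For the direct terms, the sum over $|R|\le M$ at $q=0$ equals
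$2\ln(2M)-2\ln\rho$, plus the terms $j\ne0$ of Eq.~(\ref{poisson}), plus $o(1)$.
The constant $2\ln(2M)$ cancels by neutrality. What remains gives bounded
holomorphic contributions to $h$ and $J$. Equation~(\ref{energy}) is understood
with this limit taken.

Below, $C$ and $c$ denote positive constants that depend only on $m$, $s$ and
the bounds in (H), unless stated otherwise. Cauchy's estimate gives, for real
$k'$ and $j=1,2$,
\begin{equation}
\|\partial_z^jV(z,k')\|\le\frac{C}{|z-k'|^{j}}\quad\text{if}\quad
|{\rm Im}\,z|\le\tfrac12\min\{s,|{\rm Re}\,z-k'|\}.
\label{cauchy}
\end{equation}
It follows that for every interval $I$ of length $\ell\le1$ there is a Hermitian
matrix $B_I$ such that, for $k,k'\in I$ and $d=|k-k'|$,
\begin{equation}
|\Sigma(k)-\Sigma(k')-B_I(k-k')|\le C\alpha d\,[1+\ln(\ell/d)],\qquad
|B_I|\le C\alpha\Lambda(\ell).
\label{affine}
\end{equation}
To see this, split the integral defining $\Sigma$ into three parts. Points
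farther than $\ell$ from $I$ give a function with second derivative
$O(\alpha/\ell)$, whose slope at the center defines $B_I$. Points within $2d$ of
$k$ contribute $O(\alpha d)$ to the difference, by Eq.~(\ref{kernel}). The other
points contribute $O(\alpha d[1+\ln(\ell/d)])$, by Eq.~(\ref{cauchy}). Taking
$\ell=d$ gives
\begin{equation}
|\Sigma(k)-\Sigma(k')|\le C\alpha d\Lambda(d).
\label{loglip}
\end{equation}
These estimates hold with $P$ replaced by any admissible matrix.

\subsection{Stability and the Direct Gap}

Long-range exchange is known to destabilize one-dimensional
metals~\cite{overhauser}. We need a quantitative form of this effect for
arbitrary bands. The argument uses the second variation, in the spirit of
Refs.~\cite{cll,lieb}. Put $Q[\varphi]=\int_k\int_{k'}\Lambda(k-k')\varphi\varphi'$.

\begin{lemma}
\label{stab}
A minimizer exists, and every minimizer $P(k)$ is the projector on the $n$ lowest
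eigenvectors of $F(k)$. There is a constant $\ell_0\in(0,1]$ such that
\begin{equation}
\int_kg\varphi^2\ge c\,\alpha\,Q[\varphi]
\label{stability}
\end{equation}
for all bounded $\varphi\ge0$ supported in an interval of length $\ell_0$.
Consequently
\begin{equation}
\Delta\ge e^{-C/\sqrt\alpha},\qquad W\le C/\alpha,\qquad
\max_Ig\ge c\,\alpha|I|\Lambda(|I|)\quad\text{for } |I|\le\ell_0 .
\label{conseq}
\end{equation}
\end{lemma}

\begin{proof}
The admissible set is weakly compact in $L^2$, and $V$ is a Hilbert-Schmidt
operator. Hence a minimizer exists.

We first construct variations with negative interaction energy. Let $u_1(k)$ and
$u_2(k)$ be measurable orthonormal vectors on $(0,\pi)$, extended to $-k$ by
conjugation. Write $T=(u_1u_2^\dagger+u_2u_1^\dagger)/\sqrt2=X+iY$ with $X$ and
$Y$ real. Then
\[
2|X|^2=1+|u_2^{\sf T}u_1|^2
+{\rm Re}\big[(u_1^{\sf T}u_1)\overline{(u_2^{\sf T}u_2)}\big],
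\]
so we can choose the phase of $u_2$ to make $|X|^2\ge1/2$. Let $\varphi\ge0$ be
even and supported in $I\cup(-I)$, with $|I|\le\ell_0$. Let $e_1,\dots,e_D$ be an
orthonormal basis of the real symmetric matrices, and put
$\varphi_j=\varphi\tr(Xe_j)$. These functions are even, and
$\sum_j\varphi_j^2\le\varphi^2$.

Now $\tr TT'=\tr XX'+\tr Y^{\sf T}Y'$. The second term is a Gram kernel. So is
$(\tr XX')^2-|X|^2|X'|^2/D$, which is the inner product of the traceless parts
of $X\otimes X$ and $X'\otimes X'$. Since $\Lambda$ is positive definite,
Eq.~(\ref{kernel}) gives
\begin{equation}
\sum_j(\varphi_jT,V\varphi_jT)\le-\frac{Q[\varphi]}{2D}
+C\Big(\int_k\varphi\Big)^2\le-\frac{Q[\varphi]}{4D}.
\label{negative}
\end{equation}
The last step holds for small $\ell_0$, because
$Q[\varphi]\ge\frac12\Lambda(\ell_0)(\int_k\varphi)^2$.

Suppose that $P$ is not a projector. Its trace is an integer, so two of its
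eigenvalues stay away from $0$ and $1$ on a set of positive measure inside some
short interval. Take their eigenvectors as $u_1,u_2$, and take for $\varphi$ the
indicator of this set and its mirror image. For small $t$ both
$P\pm t\varphi_jT$ are admissible. By Eq.~(\ref{negative}), their mean energy is
below $E(P)$ for some $j$, a contradiction. Thus $P$ is a projector. The
first-order condition says that it minimizes $(F,\Gamma)$, so it occupies the
lowest $n$ levels.

Next let $u_1,u_2$ be the highest occupied and lowest empty eigenvectors of
$F(k)$. Rotate $u_1$ towards $u_2$ by the angle $t\varphi_j(k)$. The energy
changes by
\[
2t^2\Big[\int_kg\varphi_j^2+\alpha(\varphi_jT,V\varphi_jT)\Big]+O(t^3).
\]
The bracket is nonnegative. Summing over $j$ gives Eq.~(\ref{stability}) for even
$\varphi$. Since $g$ is even, the stated form follows by applying this to
$\varphi(k)+\varphi(-k)$.

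Let $g(k_0)=\Delta$. If $\Delta<\ell_0$, take any $\tau\in(\Delta,\ell_0)$, and put
$\varphi(k_0+t)=1/t$ on $[\tau,\ell_0]$ and $y=\ln(\ell_0/\tau)$. By
Eq.~(\ref{loglip}), $g(k_0+t)\le\Delta+Ct[1+\alpha\Lambda(t)]$. The left side of
Eq.~(\ref{stability}) is therefore at most $C(1+y+\alpha y^2)$. From
$\Lambda(t-t')\ge\ln(\ell_0/\max\{t,t'\})$ we get $Q[\varphi]\ge cy^3$. Hence
$y\le C/\sqrt\alpha$, which is the first bound in Eq.~(\ref{conseq}). The second
follows by taking $\varphi=1/g$ on each of finitely many short intervals and using
$\Lambda\ge1$. The third follows by taking the indicator of $I$.
\end{proof}

\subsection{Continuation to Complex $k$}

Exchange couples all $k$ points, so the analyticity of $P$ does not follow from
perturbation theory at a single $k$. We obtain it by deforming the $k$ axis
locally, a version of the parameter trick of regularity theory~\cite{angenent}.

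\begin{lemma}
\label{cont}
Let $k_0$ be real, $0<\ell\le s/4$ and $\gamma>0$. Let $\Pi(z,X)$ be holomorphic and
bounded by $C_1$ for $|z-k_0|<\ell$ and $|X|<\gamma$. Suppose that for real $z$ and
Hermitian $X$ the matrix $h(z)+\Sigma(k_0)+X$ has a gap above its $n$th level, and
that $\Pi$ projects on the levels below this gap. There is
$\varepsilon_0=\varepsilon_0(C_1)>0$ such that, if
$\alpha\ell\Lambda(\ell)\le\varepsilon_0\gamma$, then $P$ continues holomorphically to
$|z-k_0|<\ell/4$ with $|P(z)|\le C_1$.
\end{lemma}

\begin{proof}
Let $I=(k_0-\ell,k_0+\ell)$. For complex $|t|<1/4$ put
$\kappa_t(k)=k+t(\ell-|k-k_0|)_+$. This map sends $I$ into the disc of radius
$\ell$, and it changes each difference $k-k'$ by less than $|k-k'|/4$. So (H)
applies to $V(\kappa_t(k),\kappa_t(k'))$ and bounds it by $C\Lambda(k-k')$.

Let $Y$ be a matrix function on $I$ with $\sup|Y|\le C_1$, extended by $P$ outside
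$I$. For $k\in I$ define
\[
X_t[Y](k)=\alpha\int_{k'}V(\kappa_t(k),\kappa_t(k'))\,Y(k')\,
\frac{d\kappa_t}{dk'}-\Sigma(k_0).
\]
The range $|k'-k_0|\le3\ell$ contributes $O(\alpha\ell\Lambda(\ell))$ to each of the
two terms. On the remaining range the two kernels differ by at most
$C\ell/|k'-k_0|$, by Eq.~(\ref{cauchy}). Therefore
\[
|X_t[Y]|\le C\alpha\ell\Lambda(\ell),\qquad
|X_t[Y]-X_t[\tilde Y]|\le C\alpha\ell\Lambda(\ell)\sup|Y-\tilde Y| .
\]
For $|X|\le\gamma/2$, Cauchy's estimate shows that $\Pi$ has Lipschitz constant
$C/\gamma$ in $X$. For small $\varepsilon_0$, the map
$Y\mapsto\Pi(\kappa_t(\cdot),X_t[Y])$ is thus a contraction of the ball
$\sup|Y|\le C_1$, uniformly in $t$. Its fixed point $Y_t$ is a uniform limit of
iterates that are holomorphic in $t$.

For real $t$, a change of variables gives
$X_t[P\circ\kappa_t]=\Sigma\circ\kappa_t-\Sigma(k_0)$. By Lemma~\ref{stab},
$P\circ\kappa_t$ is then the fixed point. Hence $Y_t(k_0)$ continues
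$P(k_0+t\ell)$.
\end{proof}

As a first application, take $\gamma=g(k_0)/8$ and $\ell=\varepsilon g(k_0)$ with
$\varepsilon$ small. Let $\Pi$ be the Riesz projector of $h(z)+\Sigma(k_0)+X$ for
the boundary of the union of the discs of radius $g(k_0)/2$ about the occupied
levels of $F(k_0)$. It is bounded by a constant. Since
$\alpha\ln(1/\Delta)\le C$, we have
$\alpha\ell\Lambda(\ell)\le C\varepsilon\ln(1/\varepsilon)\,g(k_0)$, and the lemma
applies. Thus, for every real $k_0$,
\begin{equation}
P\text{ is holomorphic and }|P(z)|\le C\quad\text{for }|z-k_0|<c\,g(k_0).
\label{local}
\end{equation}
By Eq.~(\ref{loglip}), $g$ stays within a factor $2$ of $g(k_0)$ on the real
diameter of this disc.

\subsection{Construction of the Orbitals}

A finite Fourier series converges at a rate fixed by the smallest disc in
Eq.~(\ref{local}). The projector $P_v$, however, is unchanged when $v$ is divided
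by a scalar function. We can therefore use rational approximation with prescribed
poles~\cite{walsh}, for which only the number of discs matters.

\begin{lemma}
\label{orb}
Suppose that $P$ continues holomorphically, with $|P|\le C$, to $\nu$ discs
$|z-k_j|<\ell_j\le s/2$ with real centers. Suppose that the intervals
$|k-k_j|\le\ell_j/8$ cover the zone except for a set of measure $\omega$. Then there
are orbitals of radius $N$ for which both $\int_k|P_v-P|^2$ and $E(P_v)-\EHF$ are at
most $C(e^{-cN/\nu}+\omega)$.
\end{lemma}

\begin{proof}
We may assume that this bound is small and, after adding mirror images, that the
family of discs is symmetric under $k\to-k$.

Solve Kato's transport equation~\cite{kato} $dw/dk=[dP/dk,P]w$, starting from a real
orthonormal basis $w(0)$ of the range of $P(0)$. Then $w^\dagger w=1$,
$ww^\dagger=P$ and $w(-k)=\overline{w(k)}$. Also $w(k+2\pi)=w(k)U$, where $U$ is
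unitary and $\bar U=U^{-1}$. So $U=e^{iA}$ with $A$ real symmetric and
$\|A\|\le\pi$. The matrix $f=S^{-1/2}we^{-ikA/2\pi}$ is periodic and satisfies
$f(-k)=\overline{f(k)}$. On the discs of radius $\ell_j/2$ we have
$|dP/dz|\le C/\ell_j$. By Gronwall's inequality, $f$ is holomorphic and bounded by
$C$ on their union $\Omega$.

Put $y(k)=\frac12\dist(k,\mathbb C\setminus\Omega)$. This function has Lipschitz
constant $1/2$ and is at least $3\ell_j/16$ on the $j$th interval. Choose points in
the covered part of $[0,\pi]$ successively, taking for $x_{i+1}$ the first covered
point at or beyond $x_i+y(x_i)$. Add their mirror images. This gives $\nu'\le C\nu$
points, and every covered $k$ lies within $y(x_i)$ of some $x_i$. With
$\zeta=e^{iz}$ define
\[
a_i=e^{ix_i-y(x_i)},\qquad D(\zeta)=\prod_i(1-\bar a_i\zeta),\qquad
B(\zeta)=\frac{\prod_i(\zeta-a_i)}{D(\zeta)} .
\]
Each factor of the Blaschke product $B$ has modulus at most $1$ in the unit disc.
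At $\zeta=e^{ik-y(k)}$ with $k$ covered, the factor of the nearby $x_i$ has modulus
at most $1-c$. This follows from
\[
1-\Big|\frac{\zeta-a}{1-\bar a\zeta}\Big|^2
=\frac{(1-|a|^2)(1-|\zeta|^2)}{|1-\bar a\zeta|^2}.
\]

Let $r=\lfloor N/\nu'\rfloor$, and let $u$ be a polynomial in $\zeta$. Shift the
contour to $z=k+iy(k)$. The Cauchy-Schwarz inequality and the $L^2$ bound for the
radial maximal function in the Hardy space $H^2$~\cite{garnett} give
\[
\Big|\int_kf\,\zeta B^ru\Big|\le C\int_k|B^ru|(e^{ik-y(k)})
\le C(e^{-cr}+\omega)^{1/2}\|u\|_2 .
\]
The same holds for $\bar f$, continued as $\overline{f(\bar z)}$. So the components
of $f$ in $\zeta B^rH^2$ and in its complex conjugate are small. The orthogonal
complement of these two spaces is $\bar B^r(H^2\ominus\zeta B^{2r}H^2)$. It consists
of the trigonometric polynomials of degree at most $r\nu'$, divided by $|D|^{2r}$.
Projecting $f$ onto it gives a matrix $v$ of degree at most $N$ with
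\begin{equation}
\int_k\big|f-v/|D|^{2r}\big|^2\le C(e^{-cN/\nu}+\omega).
\label{rational}
\end{equation}
The projection commutes with $f(k)\mapsto\overline{f(-k)}$, so $v$ has real
coefficients. Wherever the integrand is small, $v$ has rank $n$. Being a
trigonometric polynomial, it then has rank $n$ at all but finitely many $k$. Put
$\delta=P_v-P$. Then $|\delta|\le C|f-v/|D|^{2r}|$, by orthonormality of $S^{1/2}f$
where the right side is small, and trivially elsewhere.

Finally, $E(P_v)-E(P)=2(F,\delta)+\alpha(\delta,V\delta)$. For two projectors,
$P\delta P=-P\delta^2P$ and $(1-P)\delta(1-P)=(1-P)\delta^2(1-P)$. Since $F$ commutes
with $P$, both terms in the energy difference are bounded by $C\int_k|\delta|^2$.
\end{proof}

\section{RESULTS}
\label{results}

\subsection{Arbitrary polymers}

\begin{theorem}
\label{main}
Under {\rm (H)}, every minimizer has a direct gap $\Delta\ge e^{-C/\sqrt\alpha}$, and
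for all $N\ge1$,
\begin{equation}
0\le E_N-\EHF\le Ce^{-cN/W},\qquad W=\int_k\frac1g\le\frac C\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Fix $0\le\eta\le1$, and cover the set $\{g\ge\eta\}$ from left to right with the
central intervals of the discs~(\ref{local}). Each step has length comparable to the
local value of $g$. At most $CW_\eta$ discs are therefore needed, where
$W_\eta=\int_k(g+\eta)^{-1}$. Lemma~\ref{orb} gives
\begin{equation}
E_N-\EHF\le C\big(e^{-cN/W_\eta}+|\{g<\eta\}|\big).
\label{cut}
\end{equation}
Take $\eta=0$ and use Lemma~\ref{stab}.
\end{proof}

The matrix $f$ in the proof of Lemma~\ref{orb} is analytic in a strip of width
$c\Delta$. Hence real, exponentially decaying Wannier functions always exist for this
variational problem. Their decay rate can be exponentially small in $\alpha^{-1/2}$,
while the rate in Theorem~\ref{main} is at least $c\alpha$.

We now remove the dependence on $\alpha$ as well. We say that $h$ has {\em simple
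crossings} if its own direct gap vanishes at only finitely many points $k_*$, only the
levels $n$ and $n+1$ meet there, and the gap nearby is at least a constant times
$|k-k_*|$. In the rest of this subsection the constants may depend on $h$ itself, but
not on $\alpha$ or $N$.

\begin{theorem}
\label{uniform}
Under {\rm (H)} there is $\theta>0$ such that, for all $\alpha\in(0,1]$ and $N\ge1$,
\begin{equation}
E_N-\EHF\le Ce^{-cN^\theta}.
\end{equation}
If $h$ has simple crossings, then
$E_N-\EHF\le C\exp(-c\max\{\sqrt N,\sqrt\alpha\,N\})$.
\end{theorem}

For general $h$, the difficulty is that exchange might create ever more near-crossings
on ever finer scales. The next lemma limits their number. It uses the following theorem
of Kurdyka and Parusi\'nski~\cite{kp}. A globally subanalytic family of subsets of
$\mathbb R^d$ splits into finitely many families such that, in each member of each
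family, any two points are joined by a path of length at most $C_d$ times their
distance.

\begin{lemma}
\label{cover}
There is $\beta\ge0$ such that, for $0<\ell\le1$, the set
$Z(\ell)=\{g\le\alpha\ell\}$ is covered by $C\Lambda(\ell)^\beta$ intervals of length
$\ell$.
\end{lemma}

\begin{proof}
Consider the pairs $(k,X)$, with $|k|\le2\pi$ and $X$ Hermitian, for which
$h(k)+Bk+LX$ has direct gap at most $\tau$. These sets form a globally subanalytic
family with parameters $(B,L,\tau)$. Let $M_0$ be the number of pieces in the theorem
just quoted.

Fix a small $\varepsilon>0$. Let $I$ be an interval of length $\ell\le\ell_0$ with
$\varepsilon\Lambda(\ell)\ge1$, and let $\ell^{1+\varepsilon}\le\ell'\le\ell$. Choose
\[
B=B_I,\qquad L=\varepsilon\alpha\Lambda(\ell),\qquad\tau=\alpha\ell',\qquad
X(k)=[\Sigma(k)-B_Ik]/L .
\]
By Eq.~(\ref{affine}), $|X(k)-X(k')|\le C\max\{|k-k'|,\ell'\}$ on $I$, with $C$
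independent of $\varepsilon$. For $k\in Z(\ell')\cap I$, the point $(k,X(k))$ belongs
to our set.

Suppose that two such points, with $d=k'-k\ge\ell'$, lie in the same piece. They are
joined inside the set by a path of length at most $Cd$. For each $k''\in[k,k']$ this
path contains a point $(k'',X'')$, and $|X''-X(k'')|\le Cd$. Hence
\[
g(k'')\le\alpha\ell'+CLd\le C\varepsilon\alpha d\Lambda(\ell).
\]
For small $\varepsilon$ this contradicts the last bound of Eq.~(\ref{conseq}). So
$Z(\ell')\cap I$ is covered by $M_0$ intervals of length $\ell'$.

Starting from a fixed scale, we reach any scale $\ell$ in
$\ln\Lambda(\ell)/\ln(1+\varepsilon)+O(1)$ such steps. The sets $Z$ are nested, so the
claim holds with $\beta=\ln M_0/\ln(1+\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $\eta\le1/2$ be a power of $2$, and write $\Lambda_\eta=\Lambda(\eta)$. Changing
$\alpha$ by at most $\eta$ changes all energies by $O(\eta)$, so we may assume
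$\alpha\ge\eta$. Divide the complement of $Z(\eta)$ into the sets
$\{\alpha t<g\le2\alpha t\}$, $t=\eta,2\eta,\dots,1/2$, and the set $\{g>\alpha\}$, for
which we put $t=1$. Fix one of these $O(\Lambda_\eta)$ sets and put
$\gamma=\alpha t\ge\eta^2$. By Lemma~\ref{cover}, the set is covered by
$C\Lambda_\eta^{\beta+1}$ intervals $I$ of length $\sigma=\varepsilon t/\Lambda_\eta$.
The small constant $\varepsilon$ is fixed below.

On such an interval, with center $k_I$, put $A(z)=h_p(z)+\Sigma(k_I)$. Here $h_p$ is the
Fourier sum of $h$ of degree $p=O(\Lambda_\eta)$, chosen so that
$|h-h_p|\le\varepsilon\eta^2$ for $|{\rm Im}\,z|\le s/2$. For $k_0\in I$,
Eq.~(\ref{loglip}) gives
\begin{equation}
|h(z)+\Sigma(k_0)-A(z)|+\alpha\sigma\Lambda(\sigma)
\le C\varepsilon\ln(1/\varepsilon)\,\gamma .
\label{frozen}
\end{equation}

The matrix $A$ is Hermitian on the real axis. Away from isolated points it therefore has
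distinct holomorphic eigenvalue branches $\lambda_j$, and~\cite{kato}
\[
A=\sum_j\lambda_j\Pi_j,\qquad\Pi_j=b_j^{-1}\prod_{l\ne j}(A-\lambda_l),\qquad
b_j=\prod_{l\ne j}(\lambda_j-\lambda_l).
\]
Form the product
\[
\prod_{j\ne l}(\lambda_j-\lambda_l)(\lambda_j-\lambda_l-i\gamma)\,
\prod_{j,a,a'}\ \prod_{u=2,3}b_j\big[(\Pi_j)_{aa'}-u\big].
\]
It is a polynomial of bounded degree in the $\lambda_j$ and the entries of $A$, and it is
symmetric in the branches. It is thus single valued and locally bounded, with growth at
most $Ce^{Cp|{\rm Im}\,z|}$. Hence it is a trigonometric polynomial of degree $O(p)$. It
is nonzero at real points where the branches are distinct. Its zero set $\mathcal Y$
therefore has $O(\Lambda_\eta)$ points per period, and it includes all points where
branches meet.

Let $k_0\in I\setminus\mathcal Y$ belong to the chosen set, and put
$2\ell=\min\{\sigma,\dist(k_0,\mathcal Y)\}$. By Eq.~(\ref{frozen}), $A(k_0)$ has a gap of
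at least $\gamma/2$ above its lowest $n$ levels. On $|z-k_0|<2\ell$, the entries of
$\Pi_j$ omit the values $2$ and $3$. For $j$ below the gap and $l$ above it,
$\gamma/(\lambda_l-\lambda_j)$ omits $0$ and $-i$. All these functions have modulus at
most $2$ at $k_0$.

Schottky's theorem~\cite{conway} states that a holomorphic function which omits two fixed
values is bounded on the half disc in terms of a bound at the center. Hence, on
$|z-k_0|<\ell$,
\[
|\Pi_j|\le C,\qquad|\lambda_l-\lambda_j|\ge c\gamma ,
\]
with constants depending only on $m$. The resolvent of $A(z)$ is then bounded by $C$ over
the distance to its spectrum. It follows that the Riesz projector of $A(z)+X$ for the lower
group of eigenvalues is holomorphic and bounded for $|X|<c_1\gamma$. By continuity, it
projects on the lowest $n$ levels when $z$ is real and $X$ is Hermitian. For small
$\varepsilon$, Eq.~(\ref{frozen}) shows that Lemma~\ref{cont} applies, with $\gamma$
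replaced by $c_1\gamma/2$. Thus $P$ continues boundedly to $|z-k_0|<\ell/4$.

Discard the points within $\eta$ of $\mathcal Y$. The radius $\ell$ is a Lipschitz function
of $k_0$. The remaining points in $I$ are therefore covered by the central intervals of at
most
\[
C\Big(1+\int_I\frac{dk}{\max\{\eta,\dist(k,\mathcal Y)\}}\Big)\le C\Lambda_\eta^2
\]
discs. Summing over $I$ and $t$, and adding $Z(\eta)$ to the discarded set, we obtain
Lemma~\ref{orb} with $\nu\le C\Lambda_\eta^{\beta+4}$ and
$\omega\le C\eta\Lambda_\eta^{\beta+3}$. Choosing $\ln(1/\eta)=N^{1/(\beta+5)}+O(1)$ proves
the first claim with $\theta=1/(\beta+5)$.

Now assume simple crossings. By Theorem~\ref{main}, only small $\alpha$ need be considered.
Then $g\ge c$ outside small fixed neighborhoods of the points $k_*$. For Hermitian $H$ near
$h(k_*)$, let $\Pi_*$ project on the levels $n$ and $n+1$, and put
$\Phi(H)=(H-\frac12\tr H\Pi_*)\Pi_*$. This map is smooth, and $\sqrt2|\Phi(H)|$ is the
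direct gap of $H$. By assumption, $\Phi(h(k))$ has a nonzero derivative at $k_*$.

For $|k-k'|\ge\Delta$, Eqs.~(\ref{loglip}) and (\ref{conseq}) give
$|\Sigma(k)-\Sigma(k')|\le C\sqrt\alpha\,|k-k'|$. For such pairs near $k_*$ we obtain
\[
g(k)+g(k')\ge|\Phi(F(k))-\Phi(F(k'))|\ge c|k-k'| .
\]
The set $\{g\le t\}$ is empty for $t<\Delta$, so its measure is at most $Ct$ for all $t$.
Consequently $W_\eta\le C[1+\ln_+(1/\max\{\eta,\Delta\})]$. Use Eq.~(\ref{cut}) once with
$\eta=e^{-\sqrt N}$ and once with $\eta=0$.
\end{proof}

\subsection{{\em Trans}-polyacetylene}

To test these bounds we use the Pariser-Parr-Pople model~\cite{ppp} of the half-filled
$\pi$ system with equal bond lengths. The sites lie at $x\in\frac12\mathbb Z$, two per cell,
so that $m=2$, $n=1$ and $S=1$. The hopping between neighbors is $-1$, and the repulsion has
the Ohno form $\alpha(x^2+\rho_0^2)^{-1/2}$ with fixed $\rho_0>0$. The attraction to the cores
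is the same on all sites and only shifts the energy. Exchange multiplies each matrix element
by the kernel~(\ref{poisson}) at $\rho=\rho_0$, so (H) holds. The bands $\pm2\cos(k/2)$ of $h$
have a simple crossing at $k=\pi$.

\begin{theorem}
\label{lower}
For this model and all sufficiently small $\alpha$,
\begin{align}
e^{-C\sqrt N}\le E_N-\EHF&\le Ce^{-c\sqrt N}&&\text{for }1\le N\le c/\alpha,\\
E_N^\perp-\EHF&\ge c/N^2&&\text{for }1\le N\le e^{c/\sqrt\alpha},
\end{align}
and $e^{-C/\sqrt\alpha}\le\Delta\le e^{-c/\sqrt\alpha}$.
\end{theorem}

\begin{proof}
The upper bound on $E_N$ and the lower bound on $\Delta$ were proved above. For the others we
compare with the H\"uckel ground state $P_0$, controlling exchange by the kinetic energy as is
done for the electron gas in Ref.~\cite{ghl}.

Put $t=\pi-|k|$. The Fock matrix of $P_0$ is invariant under translation by one site, so it
commutes with $P_0$. Its two levels coincide at $k=\pi$ by reflection symmetry. By
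Eq.~(\ref{loglip}), the empty level exceeds the occupied one by
$4\sin(t/2)+O(\alpha t\Lambda(t))$.

For any admissible projector $\tilde P\ne P_0$ define
\[
\delta=\tilde P-P_0,\qquad\mu=\int_k|\delta|^2,\qquad
\mathcal T=\int_kt|\delta|^2,\qquad L=\ln(2e/\mu)\ge1 .
\]
Splitting the zone at $t=\mu$ and using $|\delta|^2\le2$ gives
$\mu\le2\mu/\pi+\mathcal T/\mu$. Hence $\mathcal T\ge\mu^2/3$. We also have
$t\Lambda(t)\le CL(t+\mu)$ and
\[
\int_k\int_{k'}\frac{\Lambda(k-k')^2}{(t+\mu)(t'+\mu)}\le CL^4 ,
\]
as one sees by splitting the inner integral at $|k-k'|=\mu$. The Cauchy-Schwarz inequality
now gives $|(\delta,V\delta)|\le CL^2(\mathcal T+\mu^2)$. Since $4\sin(t/2)\ge t$,
\begin{equation}
E(\tilde P)-E(P_0)\ge(1-C\alpha L^2)\,\mathcal T .
\label{coercive}
\end{equation}
In particular, $E(\tilde P)-\EHF\ge\mu^2/6$ whenever $\alpha L^2\le c$. It remains to bound
$\mu$ from below.

The off-diagonal element of $P_0$ has Fourier coefficients $p_R=(-1)^{R+1}/[\pi(2R-1)]$. For
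orthonormal orbitals, $P_v=vv^\dagger$ has degree at most $2N$. So
$\mu\ge\sum_{R>2N}p_R^2\ge c/N$, which proves the bound on $E_N^\perp$.

For general orbitals we use a rank argument, as in Ref.~\cite{franco}. Both $v^\dagger v$ and
$(v^\dagger v)P_v$ have degree at most $2N$. The corresponding coefficients $\tilde p_R$ of
$P_v$, $R\ge1$, therefore obey a linear recurrence of order at most $4N$. Hence the Hankel
matrix $(\tilde p_{i+j})_{i,j\ge1}$ has rank at most $4N$.

Put $r=4N+1$ and $i_1=1$, and write $x_l=i_l-1/4$. Choose each integer $i_{l+1}$ as small as
possible subject to $x_{l+1}\ge e^{1/\sqrt r}x_l$. Then $x_r\le re^{\sqrt r}$. Up to signs of
rows and columns, the $r\times r$ matrix $(2\pi p_{i_j+i_l})$ is the Cauchy matrix
$(1/(x_j+x_l))$. Its inverse has entries
\[
\frac{4x_jx_l}{x_j+x_l}\,\xi_j\xi_l,\qquad\xi_j=\prod_{l\ne j}\frac{x_j+x_l}{x_j-x_l}.
\]
Since $\int_0^\infty\ln\coth u\,du=\pi^2/8$,
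\[
|\xi_j|\le\prod_{d\ge1}\coth^2\frac d{2\sqrt r}\le e^{\pi^2\sqrt r/2}.
\]
The inverse thus has norm at most $e^{C\sqrt r}$. The corresponding matrix built from
$\tilde p$ is singular, and $|p_R-\tilde p_R|\le\sqrt\mu$. Hence $r\sqrt\mu\ge e^{-C\sqrt r}$.
This gives $\mu\ge e^{-C\sqrt N}$ and $L\le C\sqrt N$, which proves the lower bound on $E_N$.

Finally, take $\tilde P=P$. As $E(P)\le E(P_0)$, Eq.~(\ref{coercive}) forces
$\mu\le e^{-c/\sqrt\alpha}$. But $P_0$ jumps at $k=\pi$, while $|dP/dk|\le C/\Delta$ by
Eq.~(\ref{local}). So $\mu\ge c\Delta$, and the upper bound on $\Delta$ follows.
\end{proof}

For small $\epsilon\ge e^{-c/\sqrt\alpha}$, an energy accuracy $\epsilon$ therefore requires
$N\ge c\,\epsilon^{-1/2}$ with orthonormal orbitals. With nonorthogonal ones, a radius of order
$\ln^2(1/\epsilon)$ is both necessary and sufficient.

The obstruction also applies when orthogonality is imposed only approximately, as in
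Ref.~\cite{sds}. There the density matrix is taken to be the sum of the projectors on the
individual orbitals, and it has degree at most $2N$. Its squared $L^2$ distance from $P_0$ is
at least $c/N$. For $N\le e^{c/\sqrt\alpha}$ the same is true of its distance from the HF
solution $P$.

\section{CONCLUSIONS AND FUTURE DIRECTIONS}
\label{conclusion}

We have shown that the direct Wannier-function approach to polymers needs no gap assumption,
because a HF minimizer with Coulomb exchange always has a direct gap. If the orbitals are
allowed to overlap, the approach gives upper bounds at every $N$. Its rate of convergence is
then controlled by the average of $1/g$ rather than by $1/\Delta$. A polylogarithmic radius
suffices uniformly as the gap closes. In the polyacetylene model this is an exponential saving
over orthonormal orbitals, and the uniform exponent $1/2$ cannot be improved.

The results concern a fixed finite basis and states with $n$ occupied levels at every $k$,
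which is the class accessible to $n$ Wannier functions per cell. We make no claim about the
indirect gap. For a semimetal, a Bloch calculation with $k$-dependent occupations may give a
lower energy. The constants have not been evaluated, and the exponent $\theta$ for general
crossings is not explicit. Whether it can always be taken to be $1/2$ remains open.

The saving is in the number of variational coefficients, since $P_v$ itself is not of finite
range. We have also not shown that a particular iteration finds the optimal orbitals. The
orbitals of Lemma~\ref{orb} can be nearly linearly dependent, a known difficulty of
nonorthogonal methods~\cite{keyes}. Their rational form $v/|D|^{2r}$ is close to orthonormal in
the mean-square sense of Eq.~(\ref{rational}), and it is the natural starting point for an
implementation.

\end{document}
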